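\documentclass[a4paper]{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{case}{Case}

\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\St}{\mathcal{S}}

\title{The linkedness of cubical polytopes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A polytope is cubical if each of its facets is combinatorially a cube. It is $k$-linked if any $k$ disjoint pairs of its vertices can be joined by $k$ vertex-disjoint paths in its graph.

Bui, Pineda-Villavicencio and Ugon proved that, for $d\ne3$, cubical $d$-polytopes are $\floor{(d+1)/2}$-linked, and that they remain $\floor{d/2}$-linked after the deletion of a vertex. We give short proofs of both results. The argument is an induction from dimension $d-2$ to dimension $d$. It uses only Menger's theorem and classical connectivity properties of polytopes; in particular, it does not presuppose the linkedness of the cube.
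\end{abstract}

\maketitle

\section{Introduction}

The vertices and edges of a polytope $P$ form its \emph{graph} $G(P)$. A \emph{$d$-cube} is a polytope combinatorially equivalent to $[0,1]^d$, and a $d$-polytope is \emph{cubical} if all its facets are $(d-1)$-cubes.

Let $X$ be a set of $2k$ vertices of a graph $G$, called \emph{terminals}. A pairing $Y=\{\{s_1,t_1\},\ldots,\{s_k,t_k\}\}$ of $X$ is \emph{linked} in $G$ if there are disjoint paths $L_1,\ldots,L_k$ such that $L_i$ joins $s_i$ to $t_i$. Here and below, disjoint means vertex-disjoint. The graph $G$ is \emph{$k$-linked} if it has at least $2k$ vertices and every such pairing is linked. It is \emph{strongly $k$-linked} if $G-v$ is $k$-linked for every vertex $v$. We apply these terms to polytopes and complexes through their graphs.

Larman and Mani \cite{LarMan70} showed that simplicial $d$-polytopes are $\floor{(d+1)/2}$-linked. Arbitrary $d$-polytopes are $\floor{(d+2)/3}$-linked \cite{WerWot11}, but need not be $\floor{d/2}$-linked \cite{Gal85}. Wotzlaw \cite[Question~5.4.12]{Wot09} asked whether the cubical ones are. The linkedness of the cube, whose algorithmic side had been studied by Gu and Peng \cite{GuPen95}, was determined by M\'esz\'aros \cite{Mes16}. Bui, Pineda-Villavicencio and Ugon gave another proof for the cube and answered Wotzlaw's question in \cite{BPUcube}. They then obtained the following two theorems in \cite{BPUbeyond}.

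\begin{theorem}[Linkedness of cubical polytopes]\label{thm:main}
Cubical $d$-polytopes with $d\ne3$ are $\floor{(d+1)/2}$-linked.
\end{theorem}

\begin{theorem}[Strong linkedness of cubical polytopes]\label{thm:strong}
Cubical $d$-polytopes are strongly $\floor{d/2}$-linked.
\end{theorem}

The $d$-cube shows that neither bound can be raised, and the $3$-cube is not $2$-linked. The proof in \cite{BPUbeyond} builds on the linkedness and strong linkedness of the cube and on the linkedness of its vertex links, all taken from \cite{BPUcube}. It then needs a long case analysis, and a second one for $d=5$. The purpose of this paper is to prove both theorems briefly and without using any result of those papers.

We keep the opening move of \cite{BPUbeyond}, which is to send the terminals into the star of $s_1$ and to redirect one path if they arrive in an exceptional position. (Sending terminals to the neighbourhood of one of them is an older device; see \cite{WerWot11}.) We also keep the idea of linking pairs in what remains of the star when a face is deleted. The savings come from three sources.
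\begin{itemize}
\item We view the star as the face poset of a simplicial polytope, and join $s_1$ to $t_1$ along a chain of this poset whenever possible. Every vertex off the chain has at most two neighbours on it, so a degree count (Lemma~\ref{lem:push}) moves all the other terminals out of the way at once.
\item The same degree count shows that a strongly connected complex of $(2\ell-1)$-cubes is $\ell$-linked whenever one such cube is. Hence Theorem~\ref{thm:main} in odd dimension $d$ follows from its own instance for the $(d-2)$-cube.
\item The failure of the $3$-cube is repaired once, in Proposition~\ref{prop:complex}(ii). After that, dimension five needs no case analysis of its own.
\end{itemize}

Our terminology is that of \cite{Die05} for graphs and \cite{Zie95} for polytopes. We identify a face with its vertex set when convenient, and write $N[x]$ for the \emph{closed neighbourhood} of $x$, which consists of $x$ and its neighbours.

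\section{Connectivity of cubical complexes}

This section collects the tools for moving terminals inside a complex of cubes. We start from the following classical facts. Part (iii) is obtained by applying (i) and (ii) to the dual polytope and its facets.

\begin{theorem}[Balinski \cite{Bal61}, Sallee \cite{Sal67}]\label{thm:classical}
Let $P$ be a $d$-polytope with $d\ge2$.
\begin{enumerate}[(i)]
\item The graph $G(P)$ is $d$-connected.
\item If $F$ is a proper face of $P$, then $G(P)-F$ is connected, and every vertex of $F$ has a neighbour outside $F$.
\item Call two facets of $P$ adjacent if they share a ridge. The resulting graph is $d$-connected. In it, the facets containing a given vertex induce a $(d-1)$-connected subgraph, and the other facets induce a connected subgraph.
\end{enumerate}
\end{theorem}

Let $X$ and $A$ be sets of vertices in a graph $G$. A \emph{routing} of $X$ into $A$ is a family of disjoint paths, one starting at each vertex of $X$, that meet $A$ exactly in their last vertices. Paths with a single vertex are allowed. The last vertices form the \emph{landing set}. A pairing of $X$ passes to the landing set, and if the new pairing is linked in the induced subgraph $G[A]$, then the old one is linked in $G$.

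The first lemma is in the spirit of Ramras's description of the minimum separators of a cube \cite{Ram04}.

\begin{lemma}\label{lem:push}
Let $m\ge3$, and let the vertex set of a triangle-free graph $G$ be the disjoint union of $A$ and $B$. Suppose that every vertex of $B$ has degree at least $m$ and has a neighbour in $A$, and that every vertex of $A$ has at most one neighbour in $B$. Then every set $X$ of at most $m+1$ vertices can be routed into $A$, unless $|X|=m+1$ and $X=N[x]$ for some $x\in B$.
\end{lemma}

\begin{proof}
Suppose there is no routing. By Menger's theorem, some set $W$ with $|W|<|X|$ meets every path from $X$ to $A$. Let $U$ be the set of vertices reachable from $X\setminus W$ in $G-W$. Then $\emptyset\ne U\subseteq B$, and $U\cup W$ contains $X$ and all the neighbours of the vertices of $U$. For each $u\in U$ choose a neighbour $u'\in A$. These neighbours are distinct and lie in $W$, so the set
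\[T:=(U\cup W)\setminus\{u':u\in U\}\]
has $|T|=|W|\le m$. For every $x\in U$, the set $T$ contains $N[x]\setminus\{x'\}$, which has at least $m$ elements. Hence $|W|=m$, and $T=N[x]\setminus\{x'\}$ for every $x\in U$.

Two distinct vertices of $U$ would now form a triangle with any third vertex of $T$. So $U=\{x\}$ and $X\subseteq U\cup W=N[x]$. Since $|X|>|W|=m$, both $X$ and $N[x]$ have $m+1$ elements.
\end{proof}

A \emph{cubical $m$-complex} consists of finitely many $m$-cubes, its \emph{facets}, and their faces, where any two facets intersect in a common, possibly empty, face. Its $(m-1)$-faces are \emph{ridges} and its $2$-faces are \emph{squares}. A \emph{facet-ridge path} is a sequence of facets in which consecutive terms intersect in a ridge; we say that the path \emph{crosses} these ridges. The complex is \emph{strongly connected} if any two facets are joined by a facet-ridge path.

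\begin{lemma}\label{lem:gallery}
Let $Q$ be a facet of a strongly connected cubical $m$-complex with $m\ge3$, and let $X$ be a set of $m+1$ vertices. Then either $X$ can be routed into $Q$, or it can be routed into another facet so that the landing set is a closed neighbourhood in that facet.
\end{lemma}

\begin{proof}
List the facets as $Q_1=Q,Q_2,\ldots$ so that each one after the first shares a ridge with an earlier one. Let $A_j$ be the set of vertices of $Q_1,\ldots,Q_j$. Take the least $j$ such that $X$ can be routed into $A_j$, and let $Z$ be the landing set. We may assume that $j>1$.

Let $R$ be a ridge that $Q_j$ shares with an earlier facet. If $Z\cap Q_j$ could be routed into $R$ inside $Q_j$, then stopping each path at its first vertex in $A_{j-1}$ would extend our routing to a routing of $X$ into $A_{j-1}$. Thus Lemma~\ref{lem:push}, applied to the graph of $Q_j$ with $A=R$, shows that $Z\cap Q_j$ is a closed neighbourhood in $Q_j$. It has $m+1$ elements, so it is all of $Z$.
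\end{proof}

The next lemma is a special case of \cite[Prop.~4]{BPUcube}.

\begin{lemma}\label{lem:3cube}
Two pairs of terminals in a $3$-cube are linked if the four terminals are not the vertices of a square.
\end{lemma}

\begin{proof}
If some pair is adjacent, join it by its edge and use $3$-connectivity for the other pair. If some pair is at distance two, join it through a nonterminal vertex of the square it spans. What remains is the opposite square with a pendant vertex, which is connected. Otherwise, up to symmetry, the pairs are $\{000,111\}$ and $\{100,011\}$, and we use the paths $000,010,110,111$ and $100,101,001,011$.
\end{proof}

\begin{proposition}\label{prop:complex}
Let $\ell\ge2$. A strongly connected cubical $(2\ell-1)$-complex $\C$ is $\ell$-linked in each of the following situations.
\begin{enumerate}[(i)]
\item The $(2\ell-1)$-cube is $\ell$-linked.
\item $\ell=2$, the complex has more than one facet, and $G(\C)-C$ is connected for every square $C$.
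\end{enumerate}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:gallery} routes any $2\ell$ terminals into a facet, which proves (i).

For (ii), let $X$ be a set of four terminals. No square lies in all the facets, for any two facets would then intersect exactly in that square, and deleting it would disconnect the graph. So there is a facet $Q$ of which $X$ is not a square. Apply Lemma~\ref{lem:gallery} to $X$ and $Q$. A closed neighbourhood is not a square, so Lemma~\ref{lem:3cube} finishes the proof unless $X$ lands on a square $C$ of $Q$.

In that event $X\ne C$, so the routing has a vertex outside $C$. In the connected graph $G(\C)-C$, take a shortest path from a vertex $z$ of the routing to $Q\setminus C$. Use it to replace the part after $z$ of the routing path through $z$. The new landing set in $Q$ has exactly three vertices in $C$. It is therefore not a square, and Lemma~\ref{lem:3cube} applies.
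\end{proof}

The last condition in (ii) will be checked as follows.

\begin{lemma}\label{lem:square}
Let $C$ be a square of a cubical $3$-complex $\C$. If any two facets are joined by a facet-ridge path that does not cross $C$, then $G(\C)-C$ is $2$-connected.
\end{lemma}

\begin{proof}
Each facet meets $C$ in a face of dimension at most two, possibly empty, and deleting such a face from a $3$-cube leaves a $2$-connected graph. If two facets share a square other than $C$, the corresponding $2$-connected graphs share at least two vertices. Hence the union of all these graphs is $2$-connected.
\end{proof}

We end the section with a description of stars. Let $s$ be a vertex of a cubical $d$-polytope $P$, and put $n:=d-1$. The \emph{star} $\St$ of $s$ is the complex formed by the facets of $P$ containing $s$. The vertex figure $P/s$ is a simplicial $n$-polytope, because the vertex figures of cubes are simplices. Let $\Delta$ be the family of vertex sets of the proper faces of $P/s$, including $\emptyset$. Its maximal members have $n$ elements.

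Each $\sigma\in\Delta$ corresponds to a face $F_\sigma$ of $P$ that contains $s$ and is a $|\sigma|$-cube. Give the name $\sigma$ to the vertex opposite to $s$ in $F_\sigma$. No vertex gets two names, since $F_\sigma$ is the smallest face containing that vertex and $s$. In this way the vertex set of $\St$ becomes $\Delta$, with $s=\emptyset$, and two sets are adjacent in $G(\St)$ exactly when one is obtained from the other by adding an element. In particular, $G(\St)$ is bipartite. For $\alpha\subseteq\beta$ in $\Delta$, the interval
\[[\alpha,\beta]:=\{\sigma:\alpha\subseteq\sigma\subseteq\beta\}\]
is a face of dimension $|\beta\setminus\alpha|$, and $F_\beta=[\emptyset,\beta]$. We abbreviate $\{u\}$ to $u$ and $\sigma\cup\{u\}$ to $\sigma+u$.

Part (iii) of the next lemma is a variant of \cite[Prop.~13]{BPUconn}, which concerns the deletion of a facet.

\begin{lemma}\label{lem:star-facts}
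Let $d\ge5$ and $\rho\in\Delta$. The following hold in $G(\St)$.
\begin{enumerate}[(i)]
\item Every nonmaximal member of $\Delta$ has at least $n+1$ neighbours. In particular, every vertex of $F_\rho$ other than $\rho$ has at least $n+1-|\rho|\ge1$ neighbours outside $F_\rho$.
\item Every vertex outside $F_\rho$ has at most one neighbour in $F_\rho$.
\item The vertices outside $F_\rho$ are the vertices of a cubical $(d-2)$-subcomplex $\A$ of $\St$ with more than one facet. Given any ridge $R$ of $\A$, any two facets of $\A$ are joined by a facet-ridge path that does not cross $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A nonmaximal set $\sigma$ lies in two maximal ones, whose union has at least $n+1$ elements. Adding any of these elements to $\sigma$, or removing it if it is already there, gives a neighbour of $\sigma$. A vertex of $F_\rho$ has $|\rho|$ neighbours in $F_\rho$.

(ii) The only candidate for a neighbour of $\sigma\not\subseteq\rho$ is $\sigma\cap\rho$.

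(iii) As facets of $\A$ take the cubes $[u,\phi]$, where $\phi\in\Delta$ is maximal and $u\in\phi\setminus\rho$. Their vertices are precisely the sets not contained in $\rho$.

First fix $u\notin\rho$. If two facets $\phi,\phi'$ of $P/s$ contain $u$ and are adjacent, then $[u,\phi]$ and $[u,\phi']$ share the ridge $[u,\phi\cap\phi']$, and at most one such adjacency produces $R$. By Theorem~\ref{thm:classical}(iii), the facets of $P/s$ containing $u$ form a $2$-connected graph. So there are several cubes $[u,\phi]$, and they are joined to one another without crossing $R$.

Next let $u,v\notin\rho$ be adjacent vertices of $P/s$. At least two facets $\phi$ of $P/s$ contain both. For each of them $[u,\phi]$ and $[v,\phi]$ share the ridge $[\{u,v\},\phi]$, and at most one of these ridges is $R$. Finally, the vertices of $P/s$ outside $\rho$ induce a connected graph by Theorem~\ref{thm:classical}(ii).
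\end{proof}

\section{Linkedness of cubical polytopes}

The proof of Theorem~\ref{thm:main} rests on a lemma about stars, from which two positions of the terminals are excluded. The second of them is Configuration $d$F of \cite{BPUbeyond}.

\begin{definition}[Exceptional pairing]
Let $d=2k-1$. A pairing $\{\{s_1,t_1\},\ldots,\{s_k,t_k\}\}$ in a cubical $d$-polytope is \emph{exceptional} if $s_1$ and $t_1$ are opposite vertices of a facet $F$, and the other $d-1$ terminals are either the neighbours of $s_1$ in $F$ or the neighbours of $t_1$ in $F$.
\end{definition}

\begin{lemma}\label{lem:star}
Let $d=2k-1\ge5$, and if $d\ge7$ assume that the $(d-2)$-cube is $(k-1)$-linked. Let $\St$ be the star of a vertex $s_1$ in a cubical $d$-polytope. Then every nonexceptional pairing $\{\{s_1,t_1\},\ldots,\{s_k,t_k\}\}$ of $2k$ vertices of $\St$ is linked in $\St$.
\end{lemma}

The lemma is proved in Subsection~\ref{subsec:star}. We first derive the theorem from it.

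\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ be a cubical $d$-polytope with graph $G$. For $d\le2$ we only need $G$ to be connected.

{\bf Suppose that $d=2k-1\ge5$.} We use induction on $k$. Cubes are cubical polytopes, so the assumption of Lemma~\ref{lem:star} holds. Consider a pairing $\{\{s_1,t_1\},\ldots,\{s_k,t_k\}\}$, and let $\St$ be the star of $s_1$. As $G$ is $d$-connected, there are paths from the other $d$ terminals to $s_1$ that pairwise meet only in $s_1$. Stop each at its first vertex in $\St$. This vertex is not $s_1$, because $\St$ contains the neighbours of $s_1$. So the terminals are routed into $\St$, with $s_1$ staying in place. Let $T$ be the path that starts at $t_1$, and let $\bar t_1$ be its last vertex.

By Lemma~\ref{lem:star}, we may assume that the pairing of the landing set is exceptional, with facet $F$. The $k-1$ pairs other than $\{s_1,\bar t_1\}$ then consist of neighbours in $F$ of one vertex $c\in\{s_1,\bar t_1\}$. Join each of these pairs through its second common neighbour in $F$. These $k-1$ middle vertices are distinct. They are at distance two from $c$ in $F$, and so lie outside the landing set, since $\dim F\ge4$.

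By Theorem~\ref{thm:classical}(ii), there is a path $M$ from $s_1$ to $t_1$ whose second vertex and whose inner vertices all lie outside $F$. Let $z$ be the first vertex of $M$ after $s_1$ that belongs to the routing. If $z$ is on $T$, follow $M$ from $s_1$ to $z$ and then $T$ back to $t_1$. This path avoids the other routing paths and the middle vertices, and the linkage is complete.

Otherwise $z$ is an inner vertex of $M$, so $z\notin F$. Since the routing meets $\St$ only in $F$, we have $z\notin\St$. Redirect the routing path through $z$: from $z$, let it run backwards along $M$ until it reaches $\St$. It does so outside $F$, at the latest at the second vertex of $M$. The vertices $s_1$ and $\bar t_1$ have not moved, and $F$ is the only facet containing both. Hence the pairing of the new landing set is not exceptional, and Lemma~\ref{lem:star} applies.

{\bf Suppose that $d=2k\ge4$.} The facets of $P$ form a strongly connected cubical $(2k-1)$-complex with graph $G$. If $k\ge3$, Proposition~\ref{prop:complex}(i) applies, by the odd case just proved. If $k=2$, Proposition~\ref{prop:complex}(ii) applies, by Theorem~\ref{thm:classical}(ii).
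\end{proof}

\subsection{Proof of Lemma~\ref{lem:star}}\label{subsec:star}

Put $S:=G(\St)$ and $n:=d-1=2k-2$, and identify the vertices of $S$ with the members of $\Delta$ as above. Then $s_1=\emptyset$. Write $t_1=\tau$ and $r:=|\tau|$, and let $Z$ be the set of the other $n$ terminals.

For every $\rho\in\Delta$, the graph $S-F_\rho$ is $(k-1)$-linked. Indeed, the complex $\A$ of Lemma~\ref{lem:star-facts}(iii) is strongly connected and has dimension $2(k-1)-1$. For $d\ge7$ we apply Proposition~\ref{prop:complex}(i) to it, and for $d=5$ we apply Lemma~\ref{lem:square} and Proposition~\ref{prop:complex}(ii). It is therefore enough to join $\emptyset$ to $\tau$ by a path $L$ that avoids $Z$ and lies in some face $F_\rho$, and then to route $Z$ in $S-L$ into the complement of $F_\rho$.

A \emph{chain} is a path from $\emptyset$ to $\tau$ that adds one element at each step. As in Lubell's proof of Sperner's theorem \cite{Lub66}, a set $\sigma\subseteq\tau$ lies on the fraction $1/\binom{r}{|\sigma|}$ of all chains. Since $Z$ contains neither $\emptyset$ nor $\tau$, if $Z$ meets every chain then $r\ge2$ and
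\begin{equation}\label{eq:chains}
1\le\sum_{\sigma\in Z\cap F_\tau}\binom{r}{|\sigma|}^{-1}\le\frac{|Z\cap F_\tau|}{r}.
\end{equation}

\begin{case}
Some chain $L$ avoids $Z$.
\end{case}

The path $L$ has one vertex of each size from $0$ to $r$, so a vertex off $L$ has at most two neighbours on $L$. By Lemma~\ref{lem:star-facts}(i)--(ii), the hypotheses of Lemma~\ref{lem:push} hold in the graph $S-L$ with
\[A:=\Delta\setminus F_\tau,\qquad B:=F_\tau\setminus L,\qquad m:=n-1.\]
So $Z$ can be routed into $A$, as required, unless $Z$ is the closed neighbourhood in $S-L$ of some $x\in B$.

In the latter event, Lemma~\ref{lem:push} routes the smaller set $Z\setminus\{x\}$ into $A$. No path passes through $x$, since each neighbour of $x$ starts a path of its own. Join $x$ to its partner $y$ by an edge. In the $(k-1)$-linked graph $S-F_\tau$, pair the landing vertex of $y$ with any vertex outside the landing set, link the resulting $k-1$ pairs, and discard the path of the artificial pair.

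\begin{case}
Every chain meets $Z$, and $r<n$.
\end{case}

By \eqref{eq:chains}, at most $n-r$ vertices of $Z$ lie outside $F_\tau$. By Lemma~\ref{lem:star-facts}(i), there are at least $n+1-r$ elements $w\notin\tau$ with $\tau+w\in\Delta$. The corresponding cubes $[w,\tau+w]$ are disjoint from one another and from $F_\tau$, so we can choose $w$ such that $E:=[w,\tau+w]$ avoids $Z$. Put $\rho:=\tau+w$, so that $F_\rho=F_\tau\cup E$. (M\'esz\'aros \cite{Mes16} uses a terminal-free parallel layer in a similar way.)

Each vertex of $Z\cap F_\tau$ has at least $n-r\ge1$ neighbours outside $F_\rho$, and no two of them share such a neighbour, by Lemma~\ref{lem:star-facts}(i)--(ii). Hence all these vertices, with at most one exception $x$, can step to distinct nonterminal neighbours outside $F_\rho$. If $x$ exists, then every terminal outside $F_\rho$ is adjacent to $x$. In that case move $x$ to $x+w$, and from there to a neighbour outside $F_\rho$, which exists because $x+w\ne\rho$. By Lemma~\ref{lem:star-facts}(ii), this neighbour is adjacent to no vertex of $F_\tau$. It is therefore neither a terminal nor the end of another of these steps.

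We have routed $Z$ out of $F_\rho$ without using $\emptyset$, $\tau$, or any vertex of $E$ other than $x+w$. The cube $E$ has dimension $r\ge2$, so it contains a path from $w$ to $\tau+w$ that avoids $x+w$, if $x$ exists. Adding $\emptyset$ and $\tau$ at the ends of this path gives $L$.

\begin{case}
Every chain meets $Z$, and $r=n$.
\end{case}

As $|Z|=n$, equality holds throughout \eqref{eq:chains}. Thus $Z$ consists of subsets of $\tau$ of size $1$ or $n-1$, and no chain contains two of them. If $\{a\}$ and $\tau\setminus\{b\}$ both belong to $Z$, this forces $a=b$. So both sizes can occur only if $|Z|=2$, whereas $n\ge4$. Hence $Z$ is the set of neighbours of $\emptyset$, or of $\tau$, in the facet $F_\tau$. The pairing is exceptional, contrary to the hypothesis. \qed

\section{Strong linkedness of cubical polytopes}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Let $x$ be a vertex of a cubical $d$-polytope $P$ with graph $G$. For $d=1$ there is nothing to prove, and for $d=2,3$ the graph $G-x$ is connected by Theorem~\ref{thm:classical}(i). For odd $d\ge5$, pair $x$ with a spare vertex and apply Theorem~\ref{thm:main}.

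Now let $d=2k\ge4$. By Theorem~\ref{thm:classical}(iii), the facets of $P$ that miss $x$ form a strongly connected cubical $(2k-1)$-complex $\C$. Its graph is $G-x$, because every face that misses $x$ lies in a facet that misses $x$. If $k\ge3$, then $\C$ is $k$-linked by Theorem~\ref{thm:main} and Proposition~\ref{prop:complex}(i).

If $k=2$, then $\C$ has more than one facet, since two adjacent facets of $P$ already have twelve vertices. Let $C$ be a square of $\C$. By Theorem~\ref{thm:classical}(iii), any two facets of $P$ are joined by a facet-ridge path that does not cross $C$. Hence $G-C$ is $2$-connected by Lemma~\ref{lem:square}, and so $G(\C)-C$ is connected. Proposition~\ref{prop:complex}(ii) completes the proof.
\end{proof}

\end{document}
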